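\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tsig}{\tilde\Sigma}
\newcommand{\bl}{\bm{l}}
\newcommand{\bt}{\bm{t}}
\newcommand{\cod}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Asymptotic Normality and Independence\\
for $L_q$-Norm Based U-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

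\begin{document}
\maketitle

\begin{abstract}
Zhang, Wang and Shao showed that the U-statistics estimating even power sums of a
high-dimensional parameter are asymptotically normal and independent under the null, for
kernels of any order and any degeneracy. In this article, we give a short, self-contained
proof of their theorem. H\"older's inequality shows that the normalized leading kernel has
a bounded fourth moment and is small as an integral operator. After one truncation, a single
moment computation then gives normality and independence together. No martingale limit
theorem, product formula or Stein bound is needed, and only part of the original
assumptions is used. We also show by example that one of those assumptions must be read
with absolute values.
\end{abstract}

\section{Introduction}
Many hypotheses about high-dimensional data say that a long vector
$\Theta=(\theta_l)_{l\in\cL}$ of means, covariances or rank correlations is zero. Tests that
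estimate $\sum_l\theta_l^2$, such as that of \citet{chenqin}, do well when the signal is
spread over many coordinates, and higher powers do better when it is concentrated. For mean
and covariance problems, \citet{he} estimated $\sum_l\theta_l^q$ by U-statistics and proved
that different values of $q$ give asymptotically independent normal variables, so that the
$p$-values are easy to combine. \citet{zws} extended this to kernels of arbitrary order and
degeneracy. Their main result (Theorem 3.5 of the arXiv version, whose numbering we follow)
has since been applied to rank tests by \citet{zhao}.

After the leading Hoeffding term has been isolated, the problem is a joint central limit
theorem for degenerate U-statistics whose kernels change with $n$. \citet{zws} use the
martingale central limit theorem. They split the conditional variance and its second moment
according to index patterns, and control the patterns by a cumulant expansion over partitions
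of $4q$ kernel factors (their Proposition 3.4 and Lemma B.1). One could instead try to verify
the contraction criterion of \citet{dp19}, which extends results of \citet{hall} and
\citet{dj90}. That criterion rests on a product formula for U-statistics and on the
exchangeable pair bounds of \citet{dp17}.

In this article, we avoid both routes. The cumulant assumptions serve only to bound two norms
of the leading kernel: its $L^4$ norm, and its largest norm as an integral operator between
two groups of its arguments. The first bound lets us truncate the kernel at $\log n$. In any
mixed moment, this makes the terms with a triple index negligible by counting alone. The
second bound removes the terms in which two index sets overlap partially. Only pairings are
left, and they give the moments of independent normal variables. The one limit theorem we
quote for this is the method of moments.

Several ingredients are borrowed. The reduction to the leading term is that of \citet{zws},
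reproved here in a few lines. Truncation and the sorting of terms by index multiplicity are
classical; see, e.g., \citet{dj89}. Bounding partial overlaps by repeated use of the
Cauchy--Schwarz inequality is the idea behind the moment proofs of the theorem of \citet{np}
on Wiener chaos given by \citet{nourdin} and, with operator norms, by
\citet[Appendix B]{jones}. The statement of our Proposition \ref{prop:clt} is covered by
\citet{dp19}, who allow a growing fourth moment and obtain rates. What we add is a direct
proof of it in the case needed, and a short passage from the cumulant assumptions to its
hypotheses.

Section \ref{sec:background} fixes the setting, Section \ref{sec:theory} states the results,
and Section \ref{sec:conclusion} concludes. Appendix \ref{sec:verify} compares our assumptions
with the original ones, and Appendix \ref{sec:proofs} contains the proofs.

\medskip\noindent\textbf{Notations.}
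We write $[n]=\{1,\ldots,n\}$, and $X_J=(X_i)_{i\in J}$ for $J\subseteq[n]$. A kernel of order
$d$ is a function $f$ of $d$ observations. Its symmetrization $\tilde f$ is its average over
all permutations of the arguments, and $\|f\|_k=(\E|f(X_{[d]})|^k)^{1/k}$. The product of $f$
and $g$ evaluated at separate arguments is $f\otimes g$, and $\otimes^qf$ is the $q$-fold such
product. We write $a\lesssim b$ for $a=O(b)$ as $n\to\infty$.

\section{Background}\label{sec:background}

\subsection{The One-Sample Statistic}
Let $X_1,\ldots,X_n\in\R^p$ be i.i.d. For each $l$ in a finite set $\cL$, let $h_l$ be a
symmetric square integrable kernel of order $r$ with mean $\theta_l$. The dimension, the law
of $X_1$, the set $\cL$ and the kernels may all depend on $n$, while $r$ is fixed. For a
kernel $f$ of order $d$, put
\[
\U_n(f)=\binom nd^{-1}\sum_{J\subseteq[n],\,|J|=d}\tilde f(X_J),
\qquad W_n(f)=\binom nd^{1/2}\U_n(f).
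\]
Thus $\U_n(f)$ is the average of $f$ over all ordered tuples of distinct observations. It is
linear in $f$, and does not change if we permute the arguments of $f$ or drop those on which
$f$ does not depend. For $q\in2\Z_+$, the unbiased estimator of $\sum_l\theta_l^q$ is
\[
U_{n,q}=\U_n\Big(\sum_{l\in\cL}\otimes^qh_l\Big).
\]
We work throughout under the null, where every $\theta_l$ is zero.

\subsection{Hoeffding Decomposition}
Let $Q_i$ integrate out the $i$-th argument of a kernel against the law of $X_1$. A kernel
$f$ of order $d$ is \emph{fully degenerate} if $Q_if=0$ for all $i$. The orthogonal projection
onto such kernels is $\Pi=\prod_{i=1}^d(\mathrm{Id}-Q_i)$. A product of fully degenerate
kernels has mean zero as soon as some observation enters exactly one factor. In particular,
\begin{equation}\label{eq:var}
\E W_n(f)^2=\|\tilde f\|_2^2\le\|f\|_2^2\qquad\text{for fully degenerate }f.
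\end{equation}

The kernel $h_l^{(t)}=\Pi(Q_{t+1}\cdots Q_rh_l)$, of order $t$, is symmetric and fully
degenerate. Expanding $\mathrm{Id}=\prod_{i=1}^r[(\mathrm{Id}-Q_i)+Q_i]$ gives
\begin{equation}\label{eq:hoeff}
h_l(X_{[r]})=\sum_{B\subseteq[r]}h_l^{(|B|)}(X_B).
\end{equation}
The order of degeneracy is the least $s$ for which some $h_l^{(s)}$ is nonzero. We take it to
be fixed. Under the null, $s\ge1$. Write
\[
g_l=h_l^{(s)},\qquad K_q=\sum_{l\in\cL}\otimes^qg_l,\qquad H_q=\tilde K_q,
\]
and define, as in \citet{zws},
\[
\sigma_t(l_1,l_2)=\E\big[h_{l_1}^{(t)}(X_{[t]})h_{l_2}^{(t)}(X_{[t]})\big],\qquad
\Sigma_t(q)=\sum_{l_1,l_2\in\cL}\sigma_t^q(l_1,l_2),\qquad
\tsig_s(q)=\|H_q\|_2^2 .
\]
Note that $\tsig_s(q)\le\|K_q\|_2^2=\Sigma_s(q)$.

\section{Theoretical Analysis}\label{sec:theory}
We first isolate the leading term, then bound two norms of its kernel, and finally turn those
bounds into a limit theorem. Each assumption refers to a given $q\in2\Z_+$.

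\subsection{The Leading Term}
The following is Assumption 2 of \citet{zws}.

\begin{assumption}\label{ass:lead}
$\Sigma_t(q)=o\big(n^{q(t-s)}\Sigma_s(q)\big)$ for $s<t\le r$, and
$\Sigma_s(q)=O\big(\tsig_s(q)\big)$.
\end{assumption}

\begin{lemma}\label{lem:lead}
Under Assumption \ref{ass:lead},
$\E\big[U_{n,q}-\binom rs^q\U_n(H_q)\big]^2=o\big(n^{-qs}\tsig_s(q)\big)$.
\end{lemma}

\subsection{Two Norms of the Leading Kernel}
For a kernel $f$ of order $d\ge2$, define
\[
\|f\|_*=\sup\big|\E[f(Y,Z)u(Y)v(Z)]\big|,
\]
where the supremum is over all ways of splitting the $d$ arguments into two nonempty groups
$Y$ and $Z$, and over all $u,v$ with $\|u\|_2,\|v\|_2\le1$. This quantity obeys the triangle
inequality, is invariant under permutations of the arguments, and is at most $\|f\|_2$.

For $\bl=(l_1,\ldots,l_4)\in\cL^4$ and $0\le a\le s$, let
\begin{align*}
\kappa(\bl)&=\cum\big(g_{l_1}(X_{[s]}),g_{l_2}(X_{[s]}),g_{l_3}(X_{[s]}),g_{l_4}(X_{[s]})\big),\\
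\tau_a(\bl)&=\E\big[g_{l_1}(Y,Z)\,g_{l_2}(Y',Z)\,g_{l_3}(Y',Z')\,g_{l_4}(Y,Z')\big].
\end{align*}
Here $Y,Y',Z,Z'$ are disjoint groups of observations, of sizes $a,a,s-a,s-a$. With the
abbreviation $\sigma_{ij}=\sigma_s(l_i,l_j)$, the extreme cases are
$\tau_0=\sigma_{12}\sigma_{34}$ and $\tau_s=\sigma_{14}\sigma_{23}$.

\begin{assumption}\label{ass:cum}
The $g_l$ have finite fourth moments and, with all sums taken over $\bl\in\cL^4$,
\begin{itemize}
\item[(a)] $\sum|\tau_0\tau_s|^{q/2}=o\big(\tsig_s^2(q)\big)$, where the absolute value may be
omitted if $q=2$;
\item[(b)] $\sum\kappa^q=O\big(\tsig_s^2(q)\big)$;
\item[(c)] $\sum\tau_a^q=o\big(\tsig_s^2(q)\big)$ for $0<a<s$.
\end{itemize}
\end{assumption}

\begin{remark}
These conditions follow from parts (a), (b1) and (b2) of Assumption 3 of \citet{zws}; see
Appendix \ref{sec:imply}. Their part (a) is printed without an absolute value, which makes no
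difference here when $q=2$ or $4$ divides $q$. In general it has to be read with one, as it is
by \citet{zhao}: Appendix \ref{sec:abs} shows that the theorem is otherwise false for $q=6$.
\end{remark}

\begin{lemma}\label{lem:norms}
Under Assumptions \ref{ass:lead} and \ref{ass:cum}, $\|H_q\|_4=O(\|H_q\|_2)$ and
$\|H_q\|_*=o(\|H_q\|_2)$.
\end{lemma}

\subsection{Asymptotic Theory for Kernels of Any Order}
The next result makes no use of the tensor structure.

\begin{proposition}[Degenerate kernels]\label{prop:clt}
Let $\cD$ be a fixed finite set of integers $d\ge2$. For $d\in\cD$, let $f_d$ be a symmetric,
fully degenerate kernel of order $d$, depending on $n$, such that
\[
\|f_d\|_2\to1,\qquad\|f_d\|_4=O(1),\qquad\|f_d\|_*\to0 .
\]
Then $(W_n(f_d))_{d\in\cD}\cod(N_d)_{d\in\cD}$, where the $N_d$ are independent $N(0,1)$
variables.
\end{proposition}

\begin{theorem}[General case]\label{thm:main}
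Let $I\subseteq2\Z_+$ be finite, and let Assumptions \ref{ass:lead} and \ref{ass:cum} hold for
each $q\in I$. Under the null, the variables
\[
[(qs)!]^{-1/2}\binom rs^{-q}n^{qs/2}\,\tsig_s^{-1/2}(q)\,U_{n,q},\qquad q\in I,
\]
converge jointly in distribution to independent $N(0,1)$ variables.
\end{theorem}

\begin{proof}
The kernels $f_{qs}=H_q/\|H_q\|_2$ are symmetric and fully degenerate, and their orders are
distinct. By Lemma \ref{lem:norms}, Proposition \ref{prop:clt} applies to them. By
Lemma \ref{lem:lead} and $(qs)!\binom n{qs}/n^{qs}\to1$, the displayed variable equals
$W_n(f_{qs})+o_p(1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The theorem of \citet{zws} comes down to two norm bounds and a count of pairings. Asymptotic
independence needs no separate argument, because index sets of different sizes cannot be
paired. The assumptions are needed only for the values of $q$ being combined, and involve no
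moment beyond the fourth. The method does not give a rate of convergence; for rates, the
bounds of \citet{dp19} remain the appropriate tool.

\appendix

\section{Verification of Assumptions}\label{sec:verify}
This appendix confirms that Theorem \ref{thm:main} has the full strength of the original.
The proofs in Appendix \ref{sec:proofs} do not depend on it.

\subsection{The original conditions imply Assumption \ref{ass:cum}}\label{sec:imply}
\citet{zws} impose their Assumption 3 on the kernels $g_l$ for every even $q$. Its part (a)
is our (a). Its part (b1) includes a uniform bound $\E g_l^4\le C$, and it includes our (b) as
the case of four identical index groups.

Condition (c) is void if $s=1$. If $s>1$, their part (b2), with four factors ($u=c=4$ in their
notation), says that for even $q\ge4$,
\[
\sum_{\bl}\big|\cum\big(g_{l_1}(X_{J_1}),\ldots,g_{l_4}(X_{J_4})\big)\big|^{q/4}
=o\big(\tsig_s^2(q)\big)
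\]
whenever $J_1,\ldots,J_4$ are pairwise different and each of their elements lies in exactly two
of them. For $0<a<s$, the four factors of $\tau_a$ have this form. They are centered and
pairwise uncorrelated by full degeneracy, so their joint cumulant is $\tau_a$. Since
$|\tau_a|\le C$, we have $\tau_a^q\lesssim|\tau_a|^{q/4}$, and (c) follows for $q\ge4$. For
$q=2$, the case $q=4$ of the display gives
$\sum\tau_a^2\le C\sum|\tau_a|=o(\tsig_s^2(4))$. This suffices, because $\sigma_s$ is bounded
and hence $\tsig_s(4)\le\Sigma_s(4)\lesssim\Sigma_s(2)\lesssim\tsig_s(2)$.

\citet[(2.8)]{zhao} state (b2) in another form. It says directly that the right side of
\eqref{eq:box} below is $o(\tsig_s^2(q))$. This is the only purpose for which we use (a) and
(c), so the proof covers that form too.

\subsection{The absolute value in (a) is needed}\label{sec:abs}
Take $r=s=1$, let $h_l(x)$ be the $l$-th coordinate of $x$, and let $X_1$ be a centered
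Gaussian vector made of three independent blocks:
\begin{itemize}
\item $2^{6n}$ independent coordinates of variance $2^{-n}$;
\item $n$ independent coordinates of variance $1$;
\item the $2^n$ coordinates $\rho^{1/2}\langle\epsilon,\xi\rangle$, $\epsilon\in\{\pm1\}^n$, where
$\xi$ is standard normal in $\R^n$ and $\rho=n^{-1/2}2^{-n/4}$.
\end{itemize}
The variances are bounded and the cumulants of order above two vanish. So
Assumption \ref{ass:lead} and the original (b1) hold, and (b2) is not required. Let $S$ be a sum
of $n$ independent random signs. The blocks contribute $2^{(6-q)n}$, $n$ and $\rho^q4^n\E S^q$ to
$\Sigma_1(q)=\tsig_1(q)$. The last term has exact order $2^{(2-q/4)n}$, so it dominates for
$q=6$ and is negligible for every other even $q$.

Let $M_k$ be the positive semidefinite matrix with entries $\sigma_1^k(l_1,l_2)$. Without the
absolute value, the sum in (a) is $\tr M_{q/2}^4\le\|M_{q/2}\|_{\rm op}^2\Sigma_1(q)$. We claim
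that $\|M_{q/2}\|_{\rm op}^2=o(\Sigma_1(q))$. This is clear for the two diagonal blocks, and for
the third block when its contribution is negligible. For $q=6$, the identity
\[
\langle\epsilon,\epsilon'\rangle^3=(3n-2)\sum_i\epsilon_i\epsilon_i'
+6\sum_{i<j<k}\epsilon_i\epsilon_j\epsilon_k\,\epsilon_i'\epsilon_j'\epsilon_k'
\]
shows that the third block of $M_3$ has norm $\rho^32^n(3n-2)$ for $n\ge3$, whereas
$\Sigma_1(6)\ge\rho^64^nn^3$. Thus the signed condition holds for every even $q$.

Now expand $\E W^4$, for $W=W_n(K_6/\|K_6\|_2)$, as in \eqref{eq:moment} below. Every term is
nonnegative, since $K_6$ is a polynomial with nonnegative coefficients in independent standard
normal variables. The pairings contribute $3+o(1)$. There are also of order $n^{12}$ terms with
the pattern of \eqref{eq:box}, with groups of sizes $2$ and $4$, and each has expectation
$\tr[(M_2M_4)^2]/\Sigma_1^2(6)$. The eigenvalues of $M_2M_4$ are nonnegative, and the indicator
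of the third block is an eigenvector with eigenvalue $\rho^64^n\,\E S^2\,\E S^4\ge\rho^64^nn^3$.
This has the order of $\Sigma_1(6)$, so $\liminf\E W^4>3$. Finally, Gaussian polynomials of
degree at most six satisfy $\E W^6\le C'(\E W^2)^3$ with an absolute constant $C'$
\citep[Chapter 5]{janson}. Hence $W^4$ is uniformly integrable, and the normalized $U_{n,6}$
does not converge to $N(0,1)$.

\section{Technical Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:lead}}
Substituting \eqref{eq:hoeff} in each of the $q$ factors gives
\[
U_{n,q}=\sum_{\bt\in\{s,\ldots,r\}^q}\ \prod_{c=1}^q\binom r{t_c}\,\U_n(F_{\bt}),
\qquad F_{\bt}=\sum_{l\in\cL}h_l^{(t_1)}\otimes\cdots\otimes h_l^{(t_q)} .
\]
The term $\bt=(s,\ldots,s)$ is $\binom rs^q\U_n(H_q)$. Each $F_{\bt}$ is fully degenerate, so
by \eqref{eq:var} and H\"older's inequality,
\[
\E\,\U_n(F_{\bt})^2\lesssim n^{-(t_1+\cdots+t_q)}\sum_{l_1,l_2}\prod_{c=1}^q\sigma_{t_c}(l_1,l_2)
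\le\prod_{c=1}^q\big[n^{-qt_c}\Sigma_{t_c}(q)\big]^{1/q}.
\]
By Assumption \ref{ass:lead}, each bracket is $O(n^{-qs}\tsig_s(q))$, and is of smaller order
if $t_c>s$. \qed

\subsection{Proof of Lemma \ref{lem:norms}}
By the triangle inequality, it is enough to bound $\|K_q\|_4$ and $\|K_q\|_*$. The $q$ factors
of $\otimes^qg_l$ use disjoint blocks of observations, so (b) gives
\[
\|K_q\|_4^4=\sum_{\bl}\big(\kappa+\sigma_{12}\sigma_{34}+\sigma_{13}\sigma_{24}
+\sigma_{14}\sigma_{23}\big)^q
\le4^{q-1}\Big(\sum_{\bl}\kappa^q+3\Sigma_s^2(q)\Big)\lesssim\tsig_s^2(q).
\]

Next, split the arguments of $K_q$ into nonempty groups $Y$ and $Z$, with independent copies
$Y'$ and $Z'$. For $\|u\|_2,\|v\|_2\le1$, apply the Cauchy--Schwarz inequality first in $Z$ and
then in $(Y,Y')$:
\begin{align}
\big(\E[K_q(Y,Z)u(Y)v(Z)]\big)^4
&\le\big(\E[K_q(Y,Z)K_q(Y',Z)u(Y)u(Y')]\big)^2\notag\\
&\le\E\big[K_q(Y,Z)K_q(Y',Z)K_q(Y',Z')K_q(Y,Z')\big].\label{eq:box}
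\end{align}
Suppose $Y$ contains $a_c$ of the $s$ arguments in the $c$-th block. Since the blocks are
independent and $g_l$ is symmetric, the right side of \eqref{eq:box} equals
$\sum_{\bl}\prod_{c=1}^q\tau_{a_c}$. Note that
$\sum\tau_0^q=\sum\tau_s^q=\Sigma_s^2(q)\lesssim\tsig_s^2(q)$.

If $0<a_c<s$ for some $c$, then H\"older's inequality and (c) give
\[
\sum_{\bl}\prod_{c}\tau_{a_c}\le\prod_c\Big(\sum_{\bl}\tau_{a_c}^q\Big)^{1/q}
=o\big(\tsig_s^2(q)\big).
\]
Otherwise every $a_c$ is $0$ or $s$, and both values occur because $Y$ and $Z$ are nonempty.
For $q=2$ the sum is then $\sum\tau_0\tau_s$, which (a) bounds. For $q>2$, treat one product
$\tau_0\tau_s$ as a single factor in H\"older's inequality and use (a):
\[
\sum_{\bl}\prod_{c}\tau_{a_c}\le\Big(\sum_{\bl}|\tau_0\tau_s|^{q/2}\Big)^{2/q}
\big(\Sigma_s^2(q)\big)^{1-2/q}=o\big(\tsig_s^2(q)\big).
\]
There are finitely many splits, so $\|K_q\|_*^4=o(\tsig_s^2(q))$. \qed

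\subsection{Proof of Proposition \ref{prop:clt}}
We need one inequality. Its first assertion is a special case of \citet{finner}.

\begin{lemma}\label{lem:cs}
Let $J_1,\ldots,J_m\subseteq[n]$ be such that each element of their union lies in exactly two
of them, and let $\phi_j$ be a bounded kernel of order $|J_j|$. Then
\[
\Big|\E\prod_{j=1}^m\phi_j(X_{J_j})\Big|\le\prod_{j=1}^m\|\phi_j\|_2 .
\]
If $J_1\cap J_2$ is a nonempty proper subset of $J_1$, then $\|\phi_1\|_2$ may be replaced by
$\|\phi_1\|_*$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=1$, then $J_1$ is empty and $\phi_1$ is a constant. If $m\ge2$,
the observations $Z=X_{J_1\cap J_2}$ enter only the first two factors. Integrating them out
replaces these factors by the single kernel $\phi(y,y')=\E[\phi_1(y,Z)\phi_2(y',Z)]$, indexed
by the symmetric difference $J_1\triangle J_2$. For each $y'$, the Cauchy--Schwarz inequality
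gives
\[
\|\phi(\cdot,y')\|_2\le\|\phi_1\|_2\,\|\phi_2(y',\cdot)\|_2,
\]
and so $\|\phi\|_2\le\|\phi_1\|_2\|\phi_2\|_2$. If the groups $y$ and $Z$ are both nonempty, the
same bounds hold with $\|\phi_1\|_*$, by its definition. Now apply the first assertion to the
$m-1$ sets $J_1\triangle J_2,J_3,\ldots,J_m$, which again satisfy the hypothesis.
\end{proof}

\noindent\emph{Truncation.}
The kernel $\phi_d=\Pi\big(f_d\mathbf 1\{|f_d|\le\log n\}\big)$ is symmetric and fully
degenerate, and $|\phi_d|\le2^d\log n$. Since $\Pi f_d=f_d$,
\[
\|f_d-\phi_d\|_2\le\big\|f_d\mathbf 1\{|f_d|>\log n\}\big\|_2\le\|f_d\|_4^2/\log n\to0 .
\]
Hence $\|\phi_d\|_2\to1$ and $\|\phi_d\|_*\to0$, and $W_n(f_d)-W_n(\phi_d)\to0$ in $L^2$ by
\eqref{eq:var}. It remains to treat the $W_n(\phi_d)$. Convergence of all mixed moments to those
of a Gaussian vector implies convergence in distribution
\citep[Theorems 29.4 and 30.2]{bill}, so we compute these moments.

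\medskip\noindent\emph{Moments.}
Fix $d_1,\ldots,d_m\in\cD$, with repetitions allowed, and let $D=d_1+\cdots+d_m$. Then
\begin{equation}\label{eq:moment}
\E\prod_{j=1}^mW_n(\phi_{d_j})=\prod_{j=1}^m\binom n{d_j}^{-1/2}
\sum_{|J_1|=d_1,\ldots,|J_m|=d_m}\E\prod_{j=1}^m\phi_{d_j}(X_{J_j}).
\end{equation}
The factor in front is $O(n^{-D/2})$, and there are $O(n^k)$ tuples $(J_1,\ldots,J_m)$ whose
union has at most $k$ elements. A term vanishes if some index lies in exactly one set. The
remaining tuples are of three kinds.
\begin{itemize}
\item \emph{Some index lies in three or more sets.} The union has at most $(D-1)/2$ elements,
so these tuples contribute $O(n^{-1/2}\log^mn)=o(1)$.

\item \emph{Each index lies in exactly two sets, and two of the sets meet without being equal.}
Their intersection is a nonempty proper subset of one of them. By Lemma \ref{lem:cs}, the
expectation is $O(\max_d\|\phi_d\|_*)$. There are $O(n^{D/2})$ such tuples, so they contribute
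$o(1)$.

\item \emph{The sets are equal in pairs, and different pairs are disjoint.} The tuple determines
a pairing of $[m]$ in which paired positions have the same order $d_j$. Each such pairing arises
from $(1+o(1))\prod_j\binom n{d_j}^{1/2}$ tuples, and each of these has expectation
$\prod_j\|\phi_{d_j}\|_2\to1$. So each pairing contributes $1+o(1)$.
\end{itemize}
Therefore \eqref{eq:moment} converges to the number of pairings of $[m]$ that match only equal
orders. This number is $\E\prod_jN_{d_j}$, because the $N_d$ are independent and $\E N_d^k$ is
the number of pairings of $k$ points. \qed

\end{document}
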